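\documentclass[11pt]{article}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[sort]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Os}{O^*}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\plan}{\operatorname{plan}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\FA}{\textnormal{\textsc{First Action}}}

\title{Exact Planning with Participation Constraints\\ under Unequal Discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em planning with participation constraints}, a principal controls a Markov decision process and must keep an agent's expected onward utility nonnegative after every history. \citet{efficient} solved the finite-horizon problem exactly in polynomial time. For the infinite-horizon problem, where each party has its own discount factor, they gave an approximation algorithm. We solve the infinite-horizon problem exactly. For fixed discount factors, our algorithm runs in time $N^{O(k+1)}$, where $N$ is the input size and $k$ is the largest number of states with a binding constraint that a never-ending trajectory can visit. Finite-horizon environments have $k=0$. We also prove an unconditional matching lower bound: for every fixed pair of distinct discount factors, finding even the first action of an optimal policy requires time $N^{\Omega(k)}$, and is $\EXP$-complete when $k$ is unrestricted.
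\end{abstract}

\section{Introduction}

{\em What if a provider and its user disagree about the value of tomorrow?}
A subscription service has no scheduled last day, and its user may cancel whenever staying no longer looks worthwhile. The provider weighs future revenue by its cost of capital, while the user weighs future benefits by his own patience. If the user is the more patient party, a loyalty bonus promised for the distant future is a cheap way to keep him. If he is the less patient one, the provider prefers to pay him early, and to make a new offer whenever he is again about to leave.

Such a provider faces a problem of {\em planning with participation constraints}. A {\em principal} commits to a policy in a Markov decision process (MDP) whose actions reward both her and an {\em agent}. She maximizes her own utility, subject to the agent's onward utility never being negative. Optimal policies may need both randomization and memory. Nevertheless, the main theorem of \citet{efficient} states that one can be computed in polynomial time when the horizon is finite. For the more general discounted model, the same paper computes an $\eps$-optimal policy in time polynomial in the input size and $\log(1/\eps)$. In ordinary MDPs, and in linear programming, such a guarantee can be turned into an exact algorithm by rounding. This leads to our question:
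\begin{quote}
\em Can we compute an exactly optimal policy without assuming a finite horizon, and how much time does this take?
\end{quote}

\subsection{Our Results}

We answer this question up to the constant in the exponent. Call a state {\em binding} if the principal, starting there, would gain from waiving the constraint at the first step. Let $k$ be the largest number of distinct binding states on a trajectory that never terminates.

Our main result (Theorem~\ref{thm:main}) is {\em an exact algorithm for the discounted model, for any two discount factors}. We show that the optimal values are rational and that finite memory suffices. For fixed discount factors, the algorithm takes time polynomial in the input size $N$ and the bit length of the optimal values, and this length is at most $N^{O(k+1)}$. The case $k=0$ contains the main theorem of \citet{efficient}. The algorithm remains polynomial for every constant $k$, even if the total number of binding states is large. It is also polynomial for equal discount factors, which is the easy case of our analysis.

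One would most like to remove the dependence on $k$. We show that {\em this is impossible whenever the two discount factors differ} (Theorem~\ref{thm:lower}). The optimal value can have $\Omega(N^k)$ bits. A succinct output does not help: deciding which of two initial actions is optimal requires time $N^{\Omega(k)}$, and is $\EXP$-complete in general. For fixed discount factors, exact planning is therefore solvable in polynomial time if and only if the factors are equal.

\subsection{Related Work}

The problem was introduced by \citet{planning}, and the closest work to ours is \citep{efficient}. From the latter we take the ideas of evaluating Pareto frontiers along directions, searching for the direction at which a constraint binds, and caching the result. Lemma~\ref{lem:approx} is a variant of their approximation algorithm. \citet{turn} extend these ideas to finite-horizon turn-taking games. \citet{gan} study the same constraints with an infinite horizon and a common discount factor. They give an approximation scheme that may slightly violate the constraints, and show that optimizing over stationary policies is $\mathsf{NP}$-hard. We know of no earlier exact algorithm for unequal discount factors.

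Summarizing the history by a weight on the agent's utility, which rises when his constraint binds, is classical in contract theory \citep{thomas,marcet}. The effect of unequal patience on efficient agreements is studied by \citet{lehrer} and \citet{opp}. Lemma~\ref{lem:dual} is a version of this known structure.

For MDPs with several discount factors and constraints at the start only, \citet{fs94,fs95} prove that there are optimal policies that are eventually stationary. Without constraints, a sum of differently discounted utilities can be maximized in polynomial time if the factors are not too close \citep{bahmani}. Our lower bound thus needs unequal discounting and participation constraints together.

\citet{balaji} prove that finding an optimal first action is $\EXP$-complete in MDPs whose horizon is written in binary. We borrow their idea of simulating subtraction by values that share an offset, and we use the simulation of stacks by piecewise linear networks due to \citet{siegelmann}. Our instances have no horizon and have constant discount factors. The new step is to make the participation constraints generate an exponentially long horizon.

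\section{Preliminaries}

\subsection{Problem Setup}

\paragraph{The environment.}
We use the discounted model of \citet{efficient}. There is a finite set $\cS$ of states, one of them initial, and each state has finitely many actions. Playing $a$ in $s$ gives rewards $r_P(s,a),r_A(s,a)\in[-1,1]$ to the principal and the agent, and leads to state $v$ with probability $P(s,a,v)$. For a vector $z$ indexed by states, let $\bE_{s,a}[z]=\sum_vP(s,a,v)z_v$. The discount factors are $\delta_P,\delta_A\in(0,1)$, and we write
\[
\rho=\delta_A/\delta_P .
\]

A state is {\em terminal} if its only action is a self-loop with agent reward $0$. A {\em path} is a sequence of states in which each step has positive probability under some action. An environment is {\em finite-horizon} if it has no infinite path of nonterminal states. The undiscounted acyclic model is a special case: index the states by time $t$, multiply the two rewards by $\delta_P^{-t}$ and $\delta_A^{-t}$, and rescale.

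\paragraph{Policies and participation constraints.}
A policy maps a history and a current state to a distribution over actions. The onward utilities $u_P$ and $u_A$ are the expected sums of the present and future rewards, discounted by $\delta_P$ and $\delta_A$ respectively. A policy is {\em feasible} if $u_A\ge0$ at every history-state pair.

Let $X_s$ be the largest utility that any policy gives the agent from $s$. We assume that a feasible policy exists, which means $X_s\ge0$ for all $s$. Let $Y_s$ be the principal's optimal utility from $s$ when only agent-optimal actions are allowed. Some stationary policy $\pi_A$ attains $(X_s,Y_s)$ from every $s$. Let $y_s$ be the principal's optimal utility from $s$ over all feasible policies. We want to compute $y=(y_s)_s$ and a feasible policy attaining it.

We allow policies to toss private coins and remember the outcomes. Suppose $u_A\ge0$ conditional on each history and the coins tossed at earlier steps. Then averaging over the coins gives an ordinary feasible policy with the same utilities, if we let it follow $\pi_A$ after histories of probability zero.

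\paragraph{Binding states.}
A state $s$ is {\em binding} if the principal can get more than $y_s$ from $s$ when the constraint is waived at the first step only. The parameter $k$ is the largest number of distinct binding states on an infinite path of nonterminal states, and is $0$ if there is no such path. The algorithm is not given $k$.

\paragraph{Encoding the input.}
All data are fractions written in binary. Let $N$ be the input length plus
\[
\lceil 1/(1-\delta_P)\rceil+\lceil 1/(1-\delta_A)\rceil+\lceil 1/|\ln\rho|\rceil ,
\]
omitting the last term if $\rho=1$. For fixed discount factors this adds a constant. All utilities lie in $[-N,N]$.

The {\em height} of a rational number is its bit length as a reduced fraction. The height of a vector or an affine map is the largest height of its entries. We write $\Os(b)$ for a quantity bounded by $N^{O(1)}\cdot b$. It will matter that this bound is linear in $b$.

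We use the following standard facts \citep{schrijver,puterman}. Distinct rationals of height at most $b$ differ by at least $2^{-2b}$. Such a rational can be recovered in polynomial time from an approximation within $2^{-2b-2}$ by continued fractions; we call this {\em rounding}. A nonsingular linear system with $O(N)$ unknowns and data of height $b$ has a solution of height $\Os(b)$. Ordinary discounted MDPs have optimal stationary deterministic policies, computable in polynomial time. In particular, $X$ and $Y$ have height $\Os(1)$.

\paragraph{A normalization.}
If $X_s=0$, then a feasible policy starting at $s$ plays only agent-optimal actions almost surely, and $\pi_A$ is the best such policy. We may therefore make $s$ terminal, with principal's reward $(1-\delta_P)Y_s$, and run $\pi_A$ whenever $s$ is reached. This preserves $X$, $Y$ and $y$, does not increase $k$, and increases $N$ at most polynomially. So we assume that $X_s>0$ for all nonterminal $s$.

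\subsection{Why the Finite-Horizon Analysis Does Not Carry Over}

To round an approximation of $y$, we need a bound on its height. With a finite horizon, backward induction over the states gives one. With an infinite horizon, the height of $y$ depends on how long the policy must count before it becomes stationary. That time depends on how nearly tied two actions can be, which depends in turn on the height of $y$. We must break this circle. Section~\ref{sec:lower} shows that the feedback is real: each binding state can multiply the height by about $N$.

\subsection{Weighted Value Functions}

For a {\em weight} $\lambda\ge0$, let $V_s(\lambda)$ be the maximum of $u_P+\lambda u_A$ over feasible policies starting at $s$. Let $Q_s(\lambda)$ be the same maximum with the constraint waived at the first step. Both functions are convex and $N$-Lipschitz, $V_s(0)=y_s$, and
\begin{equation}\label{eq:growth}
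\lambda X_s-N\le V_s(\lambda)\le Q_s(\lambda)\le\lambda X_s+N .
\end{equation}
Fix a positive integer $\Lambda=2^{\Os(1)}$ such that $\Lambda\gamma\ge8N$ for every positive $\gamma$ among the numbers $X_s$ and $X_s-r_A(s,a)-\delta_A\bE_{s,a}[X]$.

\begin{lemma}\label{lem:dual}
For every state $s$:
\begin{enumerate}
\item[(a)] $Q_s=\max_aQ_{s,a}$, where $Q_{s,a}(\lambda)=r_P(s,a)+\lambda r_A(s,a)+\delta_P\bE_{s,a}[V(\rho\lambda)]$.
\item[(b)] $Q_s$ has a least minimizer $\theta_s\le\Lambda/4$, and $V_s(\lambda)=\min_{\mu\ge\lambda}Q_s(\mu)=Q_s(\max\{\lambda,\theta_s\})$.
\item[(c)] If $\rho>1$ and $\lambda\ge\Lambda/2$, then $V_s(\lambda)=Y_s+\lambda X_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) After the first step, a feasible continuation can be chosen separately for each action and next state, and $\lambda\delta_A=\delta_P\cdot\rho\lambda$.

(b) Consider the pairs $(u_A,u_P)$ achievable with the first constraint waived. They form a convex set, since policies can be mixed. The set is compact, since utilities are continuous in the product topology on policies. The minimax theorem gives
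\[
V_s(\lambda)=\max_{(u_A,u_P)}\ \inf_{\nu\ge0}\ \bigl(u_P+(\lambda+\nu)u_A\bigr)=\inf_{\mu\ge\lambda}Q_s(\mu).
\]
If $s$ is terminal, $Q_s$ is constant. Otherwise \eqref{eq:growth} gives $Q_s(\mu)>N\ge Q_s(0)$ for $\mu>\Lambda/4$. The rest follows from convexity.

(c) On $[\Lambda/2,\infty)$ we have $V=Q$, and multiplication by $\rho$ maps this interval into itself. The functions $Y_s+\lambda X_s$ satisfy the recursion in (a) there, because an action that is not agent-optimal yields at most $\lambda X_s-3N$. Their distance from $V$ in the supremum norm on this interval is finite by \eqref{eq:growth}, and is at most $\delta_P$ times itself. So it is $0$.
\end{proof}

For a side $\sigma\in\{-,+\}$, let $\partial_\sigma$ denote the one-sided derivative. For a convex function $f$ and $\lambda>0$, define the point
\[
\pt_\sigma f(\lambda)=\bigl(\partial_\sigma f(\lambda),\ f(\lambda)-\lambda\,\partial_\sigma f(\lambda)\bigr),
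\]
which we read as a pair of utilities for the agent and the principal. By Lemma~\ref{lem:dual}(b), $\partial_\sigma V_s=\max\{0,\partial_\sigma Q_s\}$, and $\pt_\sigma V_s=\pt_\sigma Q_s$ wherever $\partial_\sigma V_s>0$. By convexity and \eqref{eq:growth},
\begin{equation}\label{eq:box}
\pt_\sigma V_s(\lambda)\in[0,X_s]\times[-N,y_s].
\end{equation}
Among the actions maximizing $Q_{s,a}(\lambda)$, let $a_+(s,\lambda)$ be one with the largest right derivative, and $a_-(s,\lambda)$ one with the smallest left derivative. With $a=a_\sigma(s,\lambda)$ and $(x_v,z_v)=\pt_\sigma V_v(\rho\lambda)$, Lemma~\ref{lem:dual}(a) gives
\begin{equation}\label{eq:pt}
\pt_\sigma Q_s(\lambda)=\bigl(r_A(s,a)+\delta_A\bE_{s,a}[x],\ r_P(s,a)+\delta_P\bE_{s,a}[z]\bigr).
\end{equation}

\section{Our Algorithm and Analysis}

\begin{theorem}\label{thm:main}
In every environment, the vector $y$ of optimal values is rational, and its height $B$ is at most $N^{O(k+1)}$. There is an algorithm that computes $y$ and an optimal feasible finite-memory policy in time $\poly(N,B)$, and hence in time $N^{O(k+1)}$. If $\delta_P=\delta_A$, then $B$ and the running time are $N^{O(1)}$. All implied constants are absolute.
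\end{theorem}

We first describe the ideas. The proof is in Section~\ref{sec:proof}.

\subsection{Overview of the Algorithm}

By Lemma~\ref{lem:dual}, the weight is multiplied by $\rho$ at each step, and is raised to $\theta_s$ whenever it is below $\theta_s$ in state $s$. The policy has to count steps while the weight is neither very large nor very small. What counts as very small is governed by the {\em residuals}
\[
d(s,a)=Q_{s,a}(0)-y_s=r_P(s,a)+\delta_P\bE_{s,a}[y]-y_s .
\]
We have $\max_ad(s,a)=Q_s(0)-y_s\ge0$, with strict inequality exactly when $s$ is binding.

\paragraph{Gaps.}
Let $c$ be a sufficiently large fixed polynomial in $N$. An integer $b\ge1$ is a {\em gap} if every residual satisfies
\[
|d(s,a)|\ge2^{-b}\qquad\text{or}\qquad|d(s,a)|\le2^{-cb}.
\]
The main step is to show that if $b$ is a gap, then $y$ has height at most $cb$. To do so, we treat the small residuals as ties and construct a lower bound and an upper bound on $y$, both of height $\Os(b)$. The two bounds are closer than distinct rationals of that height can be, so they are equal.

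This fact has two uses. A gap can be seen in an approximation of $y$, so it tells the algorithm when rounding is safe. And a dimension argument shows that some gap is at most $N^{O(k+1)}$.

\paragraph{The form of the policy.}
The policy runs in blocks. A block that starts in a nonbinding state is one fixed action. A block that starts in a binding state $s$ tosses a coin to choose between two deterministic {\em plans}, one for each side of $\theta_s$. A plan is a table of actions indexed by the state and the time since the toss. To execute the policy, it suffices to remember $s$, the coin, and a bounded counter.

\begin{algorithm}[ht]
\For{$b=1,2,4,\dots$}{
 approximate every residual within $2^{-cb}/4$\;
 leave the loop if each approximation has absolute value at least $2\cdot2^{-b}$ or at most $2^{-cb}/2$\;
}
approximate $y$ within $2^{-2cb-2}$ and round\;
\For{each binding state $s$}{
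 find $\theta_s$ by binary search and rounding\;
 compute the two plans at $\theta_s$ and the bias of the coin\;
}
choose the action of each nonbinding state by solving the ordinary MDP \eqref{eq:xbar}\;
\Return $y$ and the resulting policy\;
\caption{Exact planning with participation constraints.}
\label{alg:main}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the approximation subroutine, which follows the schedule of \citet{efficient}.

\begin{lemma}\label{lem:approx}
Given a rational $\lambda\ge0$ and an integer $r\ge1$, all $V_s(\lambda)$ and $Q_s(\lambda)$ can be computed within $2^{-r}$ in time polynomial in $N$, $r$ and the height of $\lambda$.
\end{lemma}
\begin{proof}
Let $\tau$ be the largest power of $2$ below $2^{-r-1}/N^2$. Put $V^0_s(\lambda)=\lambda X_s$. Given $V^{j-1}$, define $Q^j$ by the formula of Lemma~\ref{lem:dual}(a). Let $\theta^j_s$ be the least multiple of $\tau$ in $[0,\Lambda]$ at which $\partial_+Q^j_s\ge0$, and put $V^j_s(\lambda)=Q^j_s(\max\{\lambda,\theta^j_s\})$.

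We claim that $V^j$ is well defined, convex and $N$-Lipschitz, and that
\[
\|V^j-V\|_\infty\le\delta_P^jN+N^2\tau\le2N .
\]
This holds for $j=0$ by \eqref{eq:growth}. Suppose it holds for $j-1$. If $s$ is terminal, then $Q^j_s$ is constant. Otherwise $Q^j_s(\Lambda)-Q^j_s(0)\ge\Lambda X_s-6N>0$. So $\theta^j_s$ exists. The function $V^j_s$ is convex, $N$-Lipschitz, and within $N\tau$ of $\min_{\mu\ge\lambda}Q^j_s(\mu)$. Lemma~\ref{lem:dual} now gives $\|V^j-V\|_\infty\le\delta_P\|V^{j-1}-V\|_\infty+N\tau$, which proves the claim. Thus $O(N(r+\log N))$ levels suffice.

Store $\theta^i_s$ and $Q^i_s(\theta^i_s)$ for all $i<j$. We can then evaluate all $Q^j_s$ and their right derivatives at $\lambda$ in one pass over the levels, using the single weight $\rho^{j-i}\lambda$ at level $i$. When that weight is below $\theta^i_s$, we use the stored value and derivative $0$ for $V^i_s$. Binary search then finds each $\theta^j_s$. Each level multiplies a common denominator by $2^{O(N)}$, so all numbers have polynomial height.
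\end{proof}

For the next three lemmas, fix a gap $b$. Let $\eps\le2^{-cb}$ be the largest $|d(s,a)|$ below $2^{-b}$, or $0$ if there is none. Define
\[
K=\{s:\max_ad(s,a)\ge2^{-b}\},\qquad\lambda_0=2^{-b}/(2N).
\]
For $s\notin K$, the set $\cA^\circ(s)=\{a:|d(s,a)|\le\eps\}$ is nonempty, and every other action has $d(s,a)\le-2^{-b}$. Let $\bar x$ be the solution of
\begin{equation}\label{eq:xbar}
\bar x_s=0\quad(s\in K),\qquad
\bar x_s=\max_{a\in\cA^\circ(s)}\bigl(r_A(s,a)+\delta_A\bE_{s,a}[\bar x]\bigr)\quad(s\notin K),
\end{equation}
and let $a^\circ(s)$ attain the maximum. This is an ordinary MDP, so $\bar x$ has height $\Os(1)$. In these three lemmas, the polynomials hidden in $\Os$ do not depend on $c$.

\begin{lemma}\label{lem:low}
We have $\theta_s>\lambda_0$ for $s\in K$, and $\bar x_s\ge0$ for all $s$. If $\rho<1$, then $\partial_\sigma V_s(\mu)\le\bar x_s$ for all $s$, $\sigma$ and $\mu\in(0,\lambda_0]$.
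\end{lemma}
\begin{proof}
Let $\mu\in(0,\lambda_0]$. If $s\in K$, then $N\theta_s\ge Q_s(0)-y_s\ge2^{-b}$. So $\theta_s>\lambda_0$ and $\partial_+V_s(\mu)=0=\bar x_s$.

If $s\notin K$ and $a\notin\cA^\circ(s)$, then $Q_{s,a}(\mu)\le y_s-2^{-b}+N\mu<y_s\le Q_s(\mu)$. So only actions in $\cA^\circ(s)$ attain $Q_s(\mu)$. Let
\[
\Delta(\lambda)=\max_s\bigl(\partial_+V_s(\lambda)-\bar x_s\bigr)^+\le2N,
\]
where $(\cdot)^+$ is the positive part. By \eqref{eq:pt} and \eqref{eq:xbar},
\begin{equation}\label{eq:slope}
\partial_+Q_s(\mu)\le\bar x_s+\delta_A\Delta(\rho\mu)\qquad(s\notin K).
\end{equation}
For $s\notin K$, convexity also gives $\partial_+Q_s(\mu)\ge(Q_s(\mu)-Q_s(0))/\mu\ge-\eps/\mu$. Hence $\partial_+V_s(\mu)\le\partial_+Q_s(\mu)+\eps/\mu$, and therefore
\[
\Delta(\mu)\le\eps/\mu+\delta_A\Delta(\rho\mu).
\]
Apply this $t$ times, starting from $\mu=\lambda_0/\max\{1,\rho\}^t$. Since $\partial_+V_s\ge0$ and $\delta_A/\rho=\delta_P$, we get
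\[
-\bar x_s\le\Delta(\mu)\le N\eps/\mu+2N\delta_A^t .
\]
A negative $\bar x_s$ would be at most $-2^{-h}$, where $h=\Os(1)$ is the height of $\bar x$. Choose $t=\Os(1)$ so that the second term is below $2^{-h-1}$. Then $\mu\ge2^{-\Os(b)}$, so the first term is also below $2^{-h-1}$ if $c$ is large enough. Thus $\bar x_s\ge0$.

Given $\bar x\ge0$, inequality \eqref{eq:slope} implies $\Delta(\mu)\le\delta_A\Delta(\rho\mu)$ on $(0,\lambda_0]$. If $\rho<1$, this forces $\Delta=0$ there. Finally, $\partial_-V_s\le\partial_+V_s$.
\end{proof}

Let $I=[\lambda_0/2,2\Lambda]$. For $\lambda\in I$, the procedure $\plan(s,\lambda,\sigma)$ starts in $s$ at time $0$. At time $t$ in state $v$, it sets $\mu=\rho^t\lambda$ and follows the first applicable rule:
\begin{enumerate}
\item If $t\ge1$ and $\partial_\sigma V_v(\mu)=0$, it {\em exits} at $v$.
\item If $t\ge1$, $\rho<1$ and $\mu\le\lambda_0$, it {\em exits} at $v$.
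\item If $t\ge1$, $\rho>1$ and $\mu\ge\Lambda$, it follows $\pi_A$ forever.
\item Otherwise, it plays $a_\sigma(v,\mu)$.
\end{enumerate}
Given $z\in\bR^{\cS}$, the {\em nominal utilities} of the plan are computed as if an exit at $v$ gave onward utility $\bar x_v$ to the agent and $z_v$ to the principal.

\begin{lemma}\label{lem:plan}
For every $s$, $\sigma$ and $\lambda\in I$:
\begin{enumerate}
\item[(a)] The agent's nominal onward utility is nonnegative at all times $t\ge1$. For $z=y$, the pair of nominal utilities at time $0$ is coordinatewise at least $\pt_\sigma Q_s(\lambda)$.
\item[(b)] The principal's nominal utility at time $0$ is an affine function of $z$ whose linear coefficients are nonnegative and sum to at most $\delta_P$. This function and the agent's nominal utility have height $\Os(b)$. They have height $\Os(1)$ if $\rho=1$ or the environment is finite-horizon.
\end{enumerate}
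\end{lemma}
\begin{proof}
(a) At an exit, $(\bar x_v,y_v)\ge\pt_\sigma V_v(\mu)$ by Lemma~\ref{lem:low} and \eqref{eq:box}. Under rule 3, $(X_v,Y_v)=\pt_\sigma V_v(\mu)$ by Lemma~\ref{lem:dual}(c), and $\pi_A$ is feasible. Under rule 4 with $t\ge1$, we have $\pt_\sigma V_v(\mu)=\pt_\sigma Q_v(\mu)$. By \eqref{eq:pt}, these points obey the same recursion as the nominal pairs. The recursion is monotone and discounted, and all terms are bounded. So the nominal pairs dominate the points throughout, and \eqref{eq:box} gives nonnegativity.

(b) The first claim holds because exits occur only at times $t\ge1$. If $\rho\ne1$, one of rules 1--3 applies within $1+\ln(4\Lambda/\lambda_0)/|\ln\rho|=\Os(b)$ steps. The nominal utilities are computed backward from $\bar x$, $X$, $Y$ and $z$. Each step multiplies a common denominator by $2^{O(N)}$, and all coefficients stay bounded by $N$. This gives height $\Os(b)$. In a finite-horizon environment the same argument needs at most $|\cS|$ steps, because rule 1 applies at terminal states. If $\rho=1$, the plan is stationary from time $1$ on, so the nominal utilities solve linear systems in $|\cS|$ unknowns with coefficients of height $\Os(1)$.
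\end{proof}

We now define a policy. Let $s\in K$. Since $\theta_s>0$ minimizes $Q_s$, we have $\partial_-Q_s(\theta_s)\le0\le\partial_+Q_s(\theta_s)$ and $Q_s(\theta_s)=y_s$. So some convex combination of the two points $\pt_\pm Q_s(\theta_s)$ equals $(0,y_s)$. By Lemma~\ref{lem:plan}(a), some mixture of the two plans $\plan(s,\theta_s,\pm)$ has nominal utilities at least $(0,y_s)$ for $z=y$. The mixing probabilities that give the agent nonnegative nominal utility form an interval whose endpoints have height $\Os(b)$. Choose the endpoint with the larger nominal utility for the principal at $z=y$. That utility is at least $y_s$. We call this mixture the {\em block} of $s$.

For $s\notin K$, the block of $s$ plays $a^\circ(s)$ and exits at the next state. The policy $\pi$ runs the block of its starting state, and starts the block of $v$ whenever a block exits at $v$.

\begin{lemma}\label{lem:gap}
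The policy $\pi$ is feasible. From each $s$, it gives the agent at least $\bar x_s$ and the principal exactly $y_s$. The vector $y$ is rational, of height at most $cb$. Its height is $\Os(1)$ if $\rho=1$ or the environment is finite-horizon.
\end{lemma}
\begin{proof}
{\em Feasibility.} Let $w_s$ be the agent's true utility from $s$ under $\pi$. His nominal utility from the block of $s$ is at least $\bar x_s$. Hence $w-\bar x\ge D(w-\bar x)$, where $D$ is the nonnegative matrix of discounted exit probabilities. Its row sums are at most $\delta_A$, so $w\ge\bar x\ge0$. It follows that the agent's true onward utility inside a block is at least the nominal one, which is nonnegative by Lemma~\ref{lem:plan}(a).

{\em A lower bound on $y$.} Let $\Gamma_s(z)$ be the principal's nominal utility from the block of $s$. The map $\Gamma$ is affine and monotone, has height $\Os(b)$, and is a $\delta_P$-contraction in the supremum norm. Its fixed point $\underline z$ is the principal's true utility under $\pi$, so $\underline z\le y$. We have $\Gamma_s(y)\ge y_s$ for $s\in K$, and $\Gamma_s(y)\ge y_s-\eps$ otherwise. Therefore, coordinatewise,
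\begin{equation}\label{eq:lower}
y-N\eps\le\underline z\le y .
\end{equation}

{\em An upper bound on $y$.} Define $\bar\Gamma$ like $\Gamma$, except that at each $s\notin K$ we replace $a^\circ(s)$ by an action $a^*(s)$ with the largest residual. This need not describe a feasible policy. However, $\bar\Gamma(y)\ge y$, so the fixed point $\bar z$ of $\bar\Gamma$ satisfies $\bar z\ge y$.

{\em The bounds coincide.} The two maps agree at $s\in K$. For $s\notin K$, \eqref{eq:lower} gives
\[
\bar\Gamma_s(\underline z)-\Gamma_s(\underline z)
=d(s,a^*)-d(s,a^\circ)+\delta_P\bigl(\bE_{s,a^*}[\underline z-y]-\bE_{s,a^\circ}[\underline z-y]\bigr)\le(N+2)\eps .
\]
So $\bar\Gamma(\underline z)\le\underline z+(N+2)\eps$, and hence
\[
\underline z\le y\le\bar z\le\underline z+N(N+2)2^{-cb}.
\]
Both $\underline z$ and $\bar z$ solve linear systems in $|\cS|$ unknowns with data of height $\Os(b)$, so both have height $\Os(b)$. If $c$ is large enough, they are equal, and their height is at most $cb$. In the two special cases, $\Gamma$ has height $\Os(1)$ by Lemma~\ref{lem:plan}(b), and so does $y=\underline z$.
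\end{proof}

Every sufficiently large $b$ is a gap, so Lemma~\ref{lem:gap} shows that $y$ is always rational. Next we find a small gap.

\begin{lemma}\label{lem:height}
The height of $y$ is at most $N^{O(k+1)}$.
\end{lemma}
\begin{proof}
Each nonbinding state has an action with residual $0$. Fixing these actions expresses the values of the nonbinding states as affine functions, of height $\Os(1)$, of the values of the binding states. So it suffices to treat binding states.

Let $k(s)$ be defined like $k$, using only paths that start at $s$. We show by induction on $k(s)$ that $y_s$ has height at most $N^{C(k(s)+1)}$ for every binding $s$, where $C$ is a large absolute constant. We may restrict the environment to the states reachable from $s$. If $k(s)=0$, the restricted environment is finite-horizon, and Lemma~\ref{lem:gap} applies.

Otherwise, let $U$ be the set of binding states in the strongly connected component of $s$, and let $j=|U|\ge1$. A path from $s$ can visit all of $U$ before leaving the component, and it cannot return after leaving. So $j\le k(s)$, and every binding $v\notin U$ has $k(v)\le k(s)-j$. By induction, each such $y_v$ has height at most $B'=N^{C(k(s)-j+1)}$.

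Each residual is thus a linear form of height $\Os(B')$ evaluated at the vector $(1,(y_v)_{v\in U})\in\bR^{j+1}$. By Cramer's rule, there is a positive integer $b_0=\Os(B')$ with the following property. If one of these forms lies in the span of some others, then it is a combination of them whose coefficients have total absolute value at most $2^{b_0}$.

Let $b_i=(2c)^ib_0$, and let $L_i$ be the span of the forms whose residual has absolute value below $2^{-b_i}$. The spaces $L_0\supseteq L_1\supseteq\cdots$ have dimension at most $j+1$, so $L_i=L_{i+1}$ for some $i\le j+1$. For this $i$,
\[
|d(s',a)|<2^{-b_i}\quad\Longrightarrow\quad|d(s',a)|\le2^{b_0}\,2^{-b_{i+1}}\le2^{-cb_i}
\]
for all $s'$ and $a$. So $b_i$ is a gap. By Lemma~\ref{lem:gap}, the height of $y_s$ is at most $c(2c)^{j+1}b_0$. For large $C$, this is at most $N^{Cj}B'=N^{C(k(s)+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
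The bounds on $B$ follow from Lemmas~\ref{lem:gap} and~\ref{lem:height}. It remains to implement Algorithm~\ref{alg:main} in time $\poly(N,B)$.

{\em Computing $y$.} Lemma~\ref{lem:approx} at $\lambda=0$ supplies the approximations. The first loop stops only at a gap, so rounding returns $y$ by Lemma~\ref{lem:gap}. Nonzero residuals have absolute value at least $2^{-\Os(B)}$, so the loop stops with $b=\Os(B)$.

{\em Evaluating the functions exactly.} We now know all residuals. Choose a new $b=\Os(B)$ such that every nonzero residual has absolute value at least $2^{-b}$. This is a gap with $\eps=0$, and $K$ is the set of binding states. Compute $\bar x$ and $a^\circ$ from \eqref{eq:xbar}. The policy $\pi$ of Lemma~\ref{lem:gap} shows that $V_v(\mu)\ge y_v+\mu\bar x_v$. By convexity,
\[
\partial_\sigma V_v(\mu)\ge\bigl(V_v(\mu)-y_v\bigr)/\mu\ge\bar x_v\qquad(\mu>0).
\]
Wherever rule 1 or 2 applies we also have $\partial_\sigma V_v(\mu)\le\bar x_v$, and so $\pt_\sigma V_v(\mu)=(\bar x_v,y_v)$. The domination in Lemma~\ref{lem:plan}(a) is therefore an equality. Thus $\pt_\sigma Q_s(\lambda)$ and $\pt_\sigma V_s(\lambda)$ have height $\Os(B)$ for all $\lambda\in I$.

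It follows that on $I$ the functions $Q_s$ and $V_s$ are piecewise linear, with pieces and breakpoints of height $\Os(B)$. Their values at a rational $\lambda\in I$ of height $\Os(B)$ can be computed exactly by Lemma~\ref{lem:approx} and rounding. If also $\lambda\in[\lambda_0,\Lambda]$, their one-sided derivatives are difference quotients with a step of size $2^{-\Os(B)}$, so these can be computed too.

{\em Computing the policy.} For $s\in K$, the number $\theta_s\in(\lambda_0,\Lambda)$ is a breakpoint of $Q_s$, and $\lambda<\theta_s$ holds exactly when $Q_s(\lambda)>V_s(\lambda)$. So binary search and rounding find $\theta_s$. The two plans at $\theta_s$ involve $\Os(B)$ distinct weights $\mu=\rho^t\theta_s$, each of height $\Os(B)$. If $\mu\in[\lambda_0,\Lambda]$, we compute $\pt_\sigma V_v(\mu)$ as above. Otherwise this point is $(\bar x_v,y_v)$ if $\rho<1$, and $(X_v,Y_v)$ if $\rho>1$. These points determine the exits, the actions $a_\sigma(v,\mu)$ and the bias of the coin. We obtain the tables of $\pi$, which is feasible and optimal by Lemma~\ref{lem:gap}.
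\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

Let \FA{} be the following problem: given an environment and an action $a$ of the initial state, decide whether some optimal policy starts by playing $a$ with probability $1$.

\begin{theorem}\label{thm:lower}
Fix any rational discount factors $\delta_P\ne\delta_A$.
\begin{enumerate}
\item[(a)] For every fixed $k\ge1$, there are arbitrarily large environments with parameter at most $k$ whose optimal value has height $\Omega(N^k)$.
\item[(b)] \FA{} is $\EXP$-complete.
\item[(c)] For every fixed $k\ge18$, no multitape Turing machine decides \FA{} in time $O(N^{k/3})$ on environments with parameter at most $k$.
\end{enumerate}
The hard instances in (b) and (c) have at most two actions per state and a unique optimal first action.
\end{theorem}

Because the first action is unique, these bounds apply to every representation of an optimal policy from which the first action can be read efficiently.

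\subsection{Overview of the Reduction}

The weight changes by a constant factor per step, so the ratio of two weights measures a length of time. We build a {\em clock} in which each binding state turns a small positive value into one at most its $\ell$-th power. With $m$ such states, the weight needs $\Omega(\ell^m)$ steps to travel from its starting value to a marked window. Read backward from the window, the recursion of Lemma~\ref{lem:dual} applies one piecewise linear map this many times. We make that map simulate a machine.

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Free states.}
We describe environments in which only some states are {\em constrained} and the others are {\em free}. Terminal states count as constrained. Suppose $|r_A|\le1$, and let $M=1/(1-\delta_A)$. Put $o_s=M$ at free states and $o_s=0$ elsewhere. Replacing $r_A(s,a)$ by $r_A(s,a)+o_s-\delta_A\bE_{s,a}[o]$ adds $o_s$ to the agent's onward utility in state $s$. After this change, constraints at free states hold under every policy, so free states are not binding. Rescaling the rewards then gives an ordinary environment with the same optimal policies.

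We work with the environment before this change. The proof of Lemma~\ref{lem:dual} shows that its part (a) still holds, with $V_s=Q_s$ at free states and $V_s(\lambda)=\inf_{\mu\ge\lambda}Q_s(\mu)$ at constrained states. Every $V_s$ is convex and $M$-Lipschitz.

\paragraph{Describing states by formulas.}
Let $\kappa=\max\{\rho,1/\rho\}>1$, and let $\ell\ge2$ be an integer. Let $W\ge2$ be a constant, to be fixed below. Choose a power $p$ of $1/2$, of height $O(\ell)$, such that $q=\delta_Pp$ and $p$ satisfy
\[
q\le\kappa^{-\ell-1}/2,\qquad p\le1/(4WM).
\]
Consider any expression
\[
\max_a\Bigl(\alpha_a+\beta_a\lambda+q\sum_v\omega_{a,v}V_v(\rho\lambda)\Bigr),
\qquad|\beta_a|\le1,\quad\omega_{a,v}\ge0,\quad\sum_v\omega_{a,v}\le W .
\]
This is $Q_s(\lambda)$ for a state $s$ in which action $a$ has rewards $r_P=\alpha_a$ and $r_A=\beta_a$, and leads to $v$ with probability $p\,\omega_{a,v}$. The remaining probability goes to a terminal {\em sink} with zero rewards. The term $q\sum_v\omega_{a,v}V_v(\rho\lambda)$ has slope of absolute value at most $\delta_ApWM\le1/4$. So an action with $\beta_a=-1$ gives a strictly decreasing function, and one with $\beta_a=1$ a strictly increasing function.

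Each nonterminal constrained state below has either an action with $\beta_a=1$, or an action from which all agent rewards are nonnegative. So a feasible policy exists.

\begin{lemma}[The clock]\label{lem:clock}
For every $m\ge1$, there is an environment with $O(m)$ states, whose nonterminal constrained states are $G_1,\dots,G_m$, such that $g_m=V_{G_m}(0)$ satisfies $0<g_m\le2^{-\ell^m}$. If $\rho<1$, then $V_{G_m}$ is constant on $[0,1]$.
\end{lemma}
\begin{proof}
Let $G_0$ be a terminal state of value $g_0=1/2$. We construct $G_j$ so that $g_j=V_{G_j}(0)$ lies in $(0,g_{j-1}^\ell]$.

{\em Case $\rho>1$.} Take a free state $H$ with $Q_H(\lambda)=(\lambda-1)^++qV_H(\rho\lambda)$. Since $V_H$ grows at most linearly and $q\rho<1$,
\[
V_H(\lambda)=\sum_{t\ge0}q^t(\rho^t\lambda-1)^+ .
\]
This function vanishes at $0$ and is strictly increasing. For $0<\lambda\le1$, a nonzero term has $t\ge1$ and $\rho^{-t}<\lambda$, so it is at most $(q\rho)^t\le2^{-t}\rho^{-\ell t}\le2^{-t}\lambda^\ell$. Hence $V_H(\lambda)\le\lambda^\ell$. Define
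\[
Q_{G_j}(\lambda)=\max\bigl\{qV_{G_{j-1}}(\rho\lambda)-\lambda,\ qV_H(\rho\lambda)\bigr\}.
\]
The first function starts at $qg_{j-1}>0$ and has slope at most $-3/4$. The second increases strictly from $0$. So the minimum is at their crossing point $\theta$, which satisfies $0<\rho\theta\le\frac43q\rho\,g_{j-1}\le g_{j-1}$. Thus $g_j=qV_H(\rho\theta)\in(0,g_{j-1}^\ell]$.

{\em Case $\rho<1$.} Take free states $H_j$ and define
\[
Q_{H_j}(\lambda)=\bigl(qV_{G_{j-1}}(\rho\lambda)-\lambda\bigr)^++qV_{H_j}(\rho\lambda),
\qquad
Q_{G_j}(\lambda)=|\lambda-1|+qV_{H_j}(\rho\lambda).
\]
Each $Q_{G_j}$ is minimized at $1$, so $V_{G_j}=g_j$ on $[0,1]$. Unrolling the recursion gives
\[
g_j=qV_{H_j}(\rho)=\sum_{t\ge1}q^t\bigl(qg_{j-1}-\rho^t\bigr)^+ .
\]
The terms are positive for large $t$. A nonzero term has $\rho^t<g_{j-1}$, so it is at most $q^t\le2^{-t}\rho^{\ell t}\le2^{-t}g_{j-1}^\ell$. Thus $g_j\in(0,g_{j-1}^\ell]$.
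\end{proof}

A {\em two-stack machine} has a finite deterministic control and two stacks of bits, padded below with zeros. In one step it reads both top bits, changes its control state, and pops, pushes onto, or keeps each stack. Its accepting and rejecting control states are absorbing. Such machines simulate multitape Turing machines with quadratic overhead.

\begin{lemma}[The simulation]\label{lem:sim}
Fix a two-stack machine. There is a constant $C_0$ with the following property. Given an input $w$ and integers $\ell\ge2$ and $m\ge1$, one can construct in time $\poly(|w|,\ell,m)$ an environment with two initial actions. It has $O(m)$ states, at most $m+2$ of them binding, and numbers of height $O(\ell+|w|)$. If the machine halts on $w$ within $\ell^m/C_0-1$ steps, then the optimal first action is unique and tells whether it accepts.
\end{lemma}
\begin{proof}
{\em Signals and gates.} A {\em signal} is a function $z=V_{z^\oplus}-V_{z^\ominus}$ given by two states $z^\oplus$ and $z^\ominus$. Suppose $z_1,z_2,\dots$ are signals, $\sum_i|\gamma_i|\le W$ and $|\beta|\le1$. We can realize
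\[
z(\lambda)=\alpha+\beta\lambda+q\sum_i\gamma_iz_i(\rho\lambda),
\]
or its positive part, with two new free states. By exchanging the two states of $z_i$ where needed, assume $\gamma_i\ge0$. Let
\[
E^\oplus=\alpha+\beta\lambda+q\sum_i\gamma_iV_{z_i^\oplus}(\rho\lambda),
\qquad
E^\ominus=q\sum_i\gamma_iV_{z_i^\ominus}(\rho\lambda).
\]
Put $Q_{z^\ominus}=E^\ominus$. Taking $Q_{z^\oplus}=E^\oplus$ gives the linear gate, and taking $Q_{z^\oplus}=\max\{E^\oplus,E^\ominus\}$ gives its positive part. These identities also hold when gates are wired in cycles.

{\em One step of the machine.} Encode a stack $b_1b_2\dots$ by $\xi=\sum_i2b_i3^{-i}\in[0,\frac13]\cup[\frac23,1]$. The top bit is $b_1=(3\xi-1)^+-(3\xi-2)^+$. Popping gives $3\xi-2b_1$, and pushing a bit $b'$ gives $(\xi+2b')/3$. For $u\in\{0,1\}$ and $\xi\in[0,1]$ we have $u\xi=(u+\xi-1)^+$, which implements conjunction and selection.

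Represent a configuration by the vector consisting of the constant $1$, the indicators of the control states, and the two stack codes. Use the first coordinate in place of every additive constant. Then one step of the machine is a composition $\Phi_D\circ\dots\circ\Phi_1$ of a constant number of maps, each coordinate of which is a linear form or the positive part of one. We may assume that $D\ge2$ and that $\Phi_D$ is linear. Each $\Phi_i$ commutes with multiplication by positive scalars. Let $\zeta$ be the initial configuration on input $w$. Its entries lie in $[0,1]$.

{\em The network.} Take the clock of Lemma~\ref{lem:clock}, and let $(\kappa_1,\kappa_2,\kappa_3)=(1,(1+\kappa^2)/2,\kappa^2)$. For $i=1,2,3$, create the signal
\[
e_i(\lambda)=(\lambda-\kappa_i)^+\ \text{ if }\rho>1,
\qquad
e_i(\lambda)=\bigl(\lambda-\kappa_iqV_{G_m}(\rho\lambda)\bigr)^+\ \text{ if }\rho<1 .
\]
Here $V_{G_m}$ is the signal given by $G_m$ and the sink. Write $h=e_1-2e_2+e_3$. Create vectors of signals $z^0,\dots,z^{D-1}$, which we call layers, and one more signal $\out$, such that
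\begin{align*}
z^0(\lambda)&=q\,\Phi_D\bigl(z^{D-1}(\rho\lambda)\bigr)+q\,h(\rho\lambda)\,\zeta,\\
z^i(\lambda)&=q\,\Phi_i\bigl(z^{i-1}(\rho\lambda)\bigr)\qquad(1\le i<D),\\
\out(\lambda)&=q\,\out(\rho\lambda)+q\,z^0_{\mathrm{acc}}(\rho\lambda)-q\,z^0_{\mathrm{rej}}(\rho\lambda).
\end{align*}
The subscripts select the indicators of the two halting states. A constant $W$ that depends only on the machine and on $\kappa$ suffices for all these gates.

{\em The starting weight.} Add two constrained states $R^\oplus$ and $R^\ominus$. For $\star\in\{\oplus,\ominus\}$, let
\[
Q_{R^\star}(\lambda)=qV_{\out^\star}(\rho\lambda)+
\begin{cases}
\max\{qV_{G_m}(\rho\lambda)-\lambda,\ \lambda\}&\text{if }\rho>1,\\
|\lambda-1|&\text{if }\rho<1.
\end{cases}
\]
Each state has one decreasing and one increasing action, and they cross at a weight $\lambda^*$ that does not depend on $\star$. If $\rho<1$, then $\lambda^*=1$. If $\rho>1$, then $qV_{G_m}(\rho\lambda^*)=2\lambda^*$, so $0<\lambda^*\le g_m$. Both functions are minimized at $\lambda^*$, and therefore
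\begin{equation}\label{eq:diff}
y_{R^\oplus}-y_{R^\ominus}=q\,\out(\rho\lambda^*).
\end{equation}
The initial state is free. Its two actions have zero rewards and lead with probability $1$ to $R^\oplus$ and $R^\ominus$ respectively. It remains to show that \eqref{eq:diff} is positive if the machine accepts, and negative if it rejects.

{\em Correctness.} Let $\mu_t=\rho^t\lambda^*$ for $t\ge1$. Put $g=1$ if $\rho>1$, and $g=qg_m$ if $\rho<1$. In both cases $e_i(\mu_t)=(\mu_t-\kappa_ig)^+$. So $h(\mu_t)$ is positive if $g<\mu_t<\kappa^2g$, and is zero otherwise. Let $J$ be the set of $t$ for which it is positive. For large $C_0$, the set $J$ consists of one integer or two consecutive integers, and Lemma~\ref{lem:clock} gives
\[
\min J\ge\ell^m/\log_2\kappa-2 .
\]

For $t\ge\max J$, the largest absolute value in any layer at $\mu_t$ is at most $qW$ times that at $\mu_{t+1}$. Signals grow at most linearly, and $qW\max\{1,\rho\}<1$. So all layers vanish at these weights.

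Now let $t$ decrease. Each $t_0\in J$ puts a positive multiple of $\zeta$ into layer $0$ at $t=t_0-1$. This vector then moves forward one layer per step, cyclically. If $J$ has two elements, the two vectors always occupy different layers, because $D\ge2$, so they never interact. Hence each $z^0(\mu_t)$ is either zero or a positive multiple of a configuration in the run on $w$. The configuration after $i$ steps appears at $t=t_0-1-iD$. If $C_0$ is large enough, a halting configuration appears at some $t\ge2$. Finally,
\[
\out(\mu_1)=\sum_{t\ge2}q^{t-1}\bigl(z^0_{\mathrm{acc}}(\mu_t)-z^0_{\mathrm{rej}}(\mu_t)\bigr).
\]
At least one term is nonzero. All nonzero terms are positive if the machine accepts, and all are negative if it rejects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Use Lemma~\ref{lem:clock} with $m=k$ and initial state $G_k$. For fixed $k$ we have $N=O(\ell)$, and a rational in $(0,2^{-\ell^k}]$ has height at least $\ell^k$.

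(b) For membership, add a copy of the initial state that offers only $a$. The answer is yes exactly when $X$ is nonnegative at the copy and the copy has the same optimal value as the initial state. Theorem~\ref{thm:main} decides this in exponential time. For hardness, take a two-stack machine that decides a given language in time $2^{\poly(|w|)}$, and apply Lemma~\ref{lem:sim} with $\ell=2$ and $m=\poly(|w|)$.

(c) Let $j=\lfloor(k-3)/2\rfloor$. By the time hierarchy theorem, some language is decidable in time $O(|w|^j)$ but not in time $O(|w|^{j-1})$. A two-stack machine decides it in $O(|w|^{k-3})$ steps. For all long enough $w$, Lemma~\ref{lem:sim} applies with $\ell=|w|$ and $m=k-2$. The environment has at most $k$ binding states and size $N=O(|w|)$. It consists of a constant number of fractions, which can be written down in time $O(|w|^3)$. An algorithm as in (c) would therefore decide the language in time $O(|w|^{k/3})$. This is a contradiction, since $k/3\le j-1$ for $k\ge18$.
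\end{proof}

\section{Future Research}

Our reduction compares the optimal values of two states. Comparing one optimal value with a rational number given in the input is in $\EXP$ by Theorem~\ref{thm:main}, but we have not shown that it is $\EXP$-hard. The obstacle is that the two states of a signal share an offset, which depends on the whole computation.

We have determined the exponent of the running time only up to a constant factor. Our bound is also polynomial in $1/(1-\delta_P)$, $1/(1-\delta_A)$ and $1/|\ln\rho|$ for fixed $k$, rather than in their logarithms. It would be interesting to know how much of this dependence is needed when the discount factors are unequal and part of the input.

Finally, the hard instances rely on residuals that are extremely small but nonzero. One may ask whether exact planning takes polynomial time with high probability once the rewards are slightly perturbed at random.

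\begin{thebibliography}{99}

\bibitem[Bahmani et~al.(2026)]{bahmani}
S.~Bahmani, S.~Paul, S.~Schewe, S.~Tasdighi Kalat, and A.~Trivedi.
Social welfare under heterogeneous time preferences. arXiv:2605.12251, 2026.

\bibitem[Balaji et~al.(2019)]{balaji}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi.
On the complexity of value iteration. In {\em ICALP}, 2019. arXiv:1807.04920.

\bibitem[Feinberg and Shwartz(1994)]{fs94}
E.~A. Feinberg and A.~Shwartz.
Markov decision models with weighted discounted criteria. {\em Mathematics of Operations Research}, 19(1), 1994.

\bibitem[Feinberg and Shwartz(1995)]{fs95}
E.~A. Feinberg and A.~Shwartz.
Constrained Markov decision models with weighted discounted rewards. {\em Mathematics of Operations Research}, 20(2), 1995.

\bibitem[Gan and Mandal(2026)]{gan}
J.~Gan and D.~Mandal.
Subprocess-constrained Markov decision processes. arXiv:2611.21471, 2026.

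\bibitem[Lehrer and Pauzner(1999)]{lehrer}
E.~Lehrer and A.~Pauzner.
Repeated games with differential time preferences. {\em Econometrica}, 67(2), 1999.

\bibitem[Marcet and Marimon(2019)]{marcet}
A.~Marcet and R.~Marimon.
Recursive contracts. {\em Econometrica}, 87(5), 2019.

\bibitem[Opp and Zhu(2015)]{opp}
M.~M. Opp and J.~Y. Zhu.
Impatience versus incentives. {\em Econometrica}, 83(4), 2015.

\bibitem[Puterman(1994)]{puterman}
M.~L. Puterman.
{\em Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 1994.

\bibitem[Schrijver(1986)]{schrijver}
A.~Schrijver.
{\em Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem[Siegelmann and Sontag(1995)]{siegelmann}
H.~T. Siegelmann and E.~D. Sontag.
On the computational power of neural nets. {\em Journal of Computer and System Sciences}, 50(1), 1995.

\bibitem[Thomas and Worrall(1988)]{thomas}
J.~Thomas and T.~Worrall.
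Self-enforcing wage contracts. {\em Review of Economic Studies}, 55(4), 1988.

\bibitem[Zhang et~al.(2022a)]{planning}
H.~Zhang, Y.~Cheng, and V.~Conitzer.
Planning with participation constraints. In {\em AAAI}, 2022.

\bibitem[Zhang et~al.(2022b)]{efficient}
H.~Zhang, Y.~Cheng, and V.~Conitzer.
Efficient algorithms for planning with participation constraints. In {\em EC}, 2022. arXiv:2205.07767.

\bibitem[Zhang et~al.(2023)]{turn}
H.~Zhang, Y.~Cheng, and V.~Conitzer.
Efficiently solving turn-taking stochastic games with extensive-form correlation. In {\em EC}, 2023. arXiv:2412.16934.

\end{thebibliography}

\end{document}
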